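\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz,enumitem}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\XX}{\mathbf{X}}
\newcommand{\PG}{\operatorname{PG}}
\numberwithin{equation}{section}

\title{Incidences and quadrangles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 51A20, Secondary 51A35, 51A45}
\keywords{Incidence theorem, projective plane, M\"obius net, Moufang plane, free construction.}

\begin{document}

\begin{abstract}
We construct a projective plane in which every quadrangle generates the rational plane, and yet the little Desargues theorem fails. Thus Moufang's theorem~$D_8$ and the hexagon condition do not imply the little Desargues theorem. The construction also works over~$\mathbb F_p$ for $p\ge5$, where it solves an analogue of the Burnside problem. In the opposite direction, we show that the little Pappus theorem and its dual together imply the little Desargues theorem, unless every quadrangle has collinear diagonal points.
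\end{abstract}

\maketitle

\begin{flushright}
\begin{minipage}{0.8\textwidth}
\emph{A still undecided point in the theory of discontinuous groups is whether the order of a group may be not finite, while the order of every operation it contains is finite.}

\hfill -- W.~Burnside \cite{burnside}
\end{minipage}
\end{flushright}

\section{Introduction}

A projective plane is a system of points and lines in which two points have a unique join, two lines have a unique meet, and some four points are in general position. The classical incidence theorems do not follow from these axioms, but they depend strongly on one another. For example, the theorem of Pappus implies that of Desargues, and with it the existence of coordinates over a field. See \cite{hughes-piper, pickert} for background.

Fomin and Pylyavskyy \cite{FP} recently found a common source for many such theorems. Their ``master theorem'' attaches an incidence theorem to every bicolored quadrilateral tiling of a closed oriented surface. Its scope, and its dependence on the coordinate ring, are studied in \cite{izosimov, KL, PS}.

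These works take the coordinates as given. An older question runs the other way: how little must one assume about a plane in order to recover the rest of incidence geometry? Moufang \cite{moufang31, moufang33} approached it by sorting incidence theorems according to their number of free parameters. At the bottom are the theorems whose whole figure is built from a single quadrangle by joins and meets. We call these \emph{rigid}. One example is the hexagon condition of web geometry. Another is the following special case of Desargues' theorem (cf.\ Figure~\ref{fig:K}):
\begin{equation*}\tag{$D_8$}
\parbox{0.8\textwidth}{if $ABCD$ is a quadrangle and $E=AD\cap BC$, $F=AB\cap CD$, $G=AC\cap BD$, then the points $AB\cap EG$, $BC\cap FG$, $AC\cap EF$ are collinear.}
\end{equation*}
Moufang showed that in an ordered plane, $D_8$ implies every rigid theorem of real geometry. She also showed that one more parameter changes the picture completely. Her theorem~$D_9$, the uniqueness of the harmonic conjugate, implies the \emph{little Desargues theorem}, provided that no quadrangle has collinear diagonal points. (This is the case of Desargues' theorem in which the center lies on the axis. Planes satisfying it are called \emph{Moufang planes}; they have coordinates in an alternative division ring.)

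This leaves the first step of the hierarchy. Do the rigid theorems already force a plane to be Moufang? To our knowledge, this question has remained open since Moufang's work. Our main result answers it.

\begin{theorem}\label{th:main}
Let $k=\mathbb Q$, or let $k=\mathbb F_p$ for a prime $p\ge5$. There is an infinite projective plane, generated by five points, such that
\begin{itemize}[leftmargin=.3in]
\item every quadrangle generates a subplane isomorphic to $\PG(2,k)$;
\item the little Desargues theorem fails.
\end{itemize}
\end{theorem}

For $k=\mathbb Q$, this plane satisfies every rigid theorem of real geometry. For $k=\mathbb F_p$, it is the analogue of a finitely generated infinite group of exponent~$p$, with quadrangles playing the role of group elements. By contrast, Gleason \cite{gleason} proved that a \emph{finite} plane in which every quadrangle generates $\PG(2,2)$ is Desarguesian. For related open problems on finite planes, see \cite[Chapter~50]{banakh}.

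Theorem~\ref{th:main} comes from a general embedding theorem (Theorem~\ref{th:embedding}), which has further consequences:
\begin{itemize}[leftmargin=.3in]
\item all rigid theorems together imply no instance of the master theorem in which different tiles have different diagonals (Corollary~\ref{cor:tilings});
\item planes in which all quadrangles generate planes over $\mathbb Q$ or $\mathbb F_p$, $p\ge5$, can be amalgamated, and one such plane can exhibit many characteristics at once (Corollary~\ref{cor:amalgam}).
\end{itemize}

We also treat the other classical theorems with one more parameter than $D_8$, namely the little Pappus theorem and its dual, Thomsen's condition. In finite planes they imply Desargues' theorem \cite{luneburg}. We have not found the following result, which needs no finiteness, in the literature.

\begin{theorem}\label{th:pappus}
Suppose that a projective plane satisfies the little Pappus theorem and its dual, and has a quadrangle whose diagonal points are not collinear. Then it is a Moufang plane.
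\end{theorem}

Our results have limits. The construction does not cover characteristics $2$ and~$3$, and we do not claim that the planes it produces can be ordered. Theorem~\ref{th:pappus} says nothing about planes in which every quadrangle has collinear diagonal points.

The paper is organized as follows. In Section~\ref{sec:embedding} we state the embedding theorem, and in Section~\ref{sec:applications} we give its first applications. Sections \ref{sec:free}--\ref{sec:loose} contain its proof and the proof of Theorem~\ref{th:main}. Section~\ref{sec:pappus}, which is independent of the others, proves Theorem~\ref{th:pappus} and ends with open problems.

\section*{Acknowledgments}

Our construction is built on the free completions of M.~Hall \cite{hall}. The plan of imposing relations in rounds, while controlling their overlaps, is borrowed from the theory of Burnside groups and small cancellation. The translation of closure conditions into groups of projectivities in Section~\ref{sec:pappus} follows Gleason \cite{gleason} and L\"uneburg \cite{luneburg}.

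\section{The embedding theorem}\label{sec:embedding}

\begin{definition}
A \emph{partial plane} consists of points and lines, jointly called \emph{elements}, with an incidence relation under which two distinct points lie on at most one common line. Incident elements are \emph{neighbors}, and an incident pair is a \emph{flag}. Subsets carry the induced incidence, and an \emph{embedding} is an isomorphism onto a subset.

A subset $T$ is \emph{closed} if it contains every element that has two neighbors in~$T$. A set \emph{generates} the smallest closed set containing it. A \emph{subplane} is a subset that contains a join of any two of its points and a meet of any two of its lines; it is automatically closed.

A \emph{quadrangle} is a set of four points, no three collinear. A \emph{quadrilateral} is the dual notion. A subplane contains a quadrangle if and only if it contains a quadrilateral. If it contains neither, then it and all its subsets are called \emph{degenerate}.
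\end{definition}

\begin{definition}\label{def:K}
A \emph{complete quadrangle} consists of four \emph{vertices} $A,B,C,D$ forming a quadrangle, the six \emph{sides} joining them, and the three \emph{diagonal points}
\[
E=AD\cap BC,\qquad F=AB\cap CD,\qquad G=AC\cap BD.
\]
Dually, a \emph{complete quadrilateral} has four sides, six vertices and three diagonal lines.
\end{definition}

\begin{figure}[ht]
\begin{tikzpicture}[scale=.7]
\coordinate (A) at (0,0); \coordinate (B) at (6,0);
\coordinate (C) at (2,4); \coordinate (D) at (2.5,1.5);
\coordinate (E) at (3.75,2.25); \coordinate (F) at (2.8,0);
\coordinate (G) at (1.059,2.118);
\draw (A)--(B)--(C)--cycle (A)--(E) (B)--(G) (C)--(F);
\draw[dashed] (E)--(F)--(G)--cycle;
\foreach \p in {A,B,C,D,E,F,G} \fill (\p) circle (2.5pt);
\node[left] at (A) {$A$}; \node[right] at (B) {$B$};
\node[above] at (C) {$C$}; \node at (2.85,1.0) {$D$};
\node[above right] at (E) {$E$}; \node[below] at (F) {$F$};
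\node[above left] at (G) {$G$};
\end{tikzpicture}
\caption{A complete quadrangle. The dashed diagonal lines are not part of it.}
\label{fig:K}
\end{figure}

In this paper, a \emph{prime plane} is a plane $\PG(2,k)$ with $k=\mathbb Q$ or $k=\mathbb F_p$, $p\ge5$. A prime plane is generated by any of its quadrangles, and its collineation group is transitive on ordered quadrangles.

\begin{definition}\label{def:admissible}
Let $\XX$ be a partial plane with a distinguished family of subplanes, called \emph{blocks}, each of which is a prime plane. A subset of $\XX$ is \emph{loose} if it lies in no block. We call $\XX$ \emph{admissible} if the following conditions and their duals hold:
\begin{itemize}[leftmargin=.5in]
\item[(A1)] no line of $\XX$ contains two diagonal points of a loose complete quadrangle;
\item[(A2)] two distinct loose complete quadrangles share at most one diagonal point.
\end{itemize}
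\end{definition}

Note that two distinct blocks always have degenerate intersection.

\begin{theorem}\label{th:embedding}
Let $\XX$ be admissible, and let $k$ be $\mathbb Q$ or $\mathbb F_p$, $p\ge5$. Then $\XX$ embeds in a projective plane in which every quadrangle generates either a block of $\XX$ or a copy of $\PG(2,k)$.
\end{theorem}

\section*{Two lemmas on complete quadrangles}

\begin{lemma}\label{lem:closed}
Up to relabeling the vertices, every proper closed subset of a complete quadrangle lies in one of the sets
\begin{gather*}
\{A,B,C,E,AB,AC,AD,BC\},\quad \{A,B,F,G,AB,AC,BD\},\quad \{A,B,F,AB,AC,AD\},\\
\{E,F,G,AB,CD\},\quad \{A,E,F,G,AB,AC,AD\}.
\end{gather*}
In a projective plane, the first four sets are degenerate. So is any subset of the fifth, which we call a \emph{star}, that omits a diagonal point.
\end{lemma}

\begin{proof}
Let $T$ be a proper closed subset. Suppose that its vertices are $A,B,C$. Then it has at most one side through $D$, and it contains a diagonal point exactly when it contains the side joining that point to~$D$. This gives the first set.

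Suppose that its vertices are $A,B$. Then $T$ has at most one side through $C$ and at most one through~$D$. Moreover $G\in T$ forces $AC,BD\in T$, and $E\in T$ forces $AD,BC\in T$. This gives one of the first three sets.

If $A$ is the only vertex, then either all sides in $T$ pass through $A$, or $T\subset\{A,E,AD,BC\}$ after relabeling. If there is no vertex, then any two sides in $T$ are opposite.

For a point $a$ and a line $\ell$, the set consisting of $a$, $\ell$, the points on $\ell$ and the lines through $a$ is a degenerate subplane. For the first four sets take $(a,\ell)=(A,BC)$, $(G,AB)$, $(A,AB)$, $(F,EG)$. For the star without $F$, take $(A,EG)$.
\end{proof}

Let $H$ be a complete quadrangle in a projective plane, with noncollinear diagonal points. Adjoin its three \emph{diagonal lines} $EF,EG,FG$ and its six \emph{harmonic points}, in which a diagonal line meets one of the two sides through the remaining diagonal point. We obtain a set $H^+$ of $13$ points and $9$ lines, in which any two lines meet. A vertex lies on three of these lines, a diagonal point on four, and a harmonic point on two. The incidences in $H^+$ are the same in every plane. Dually, a complete quadrilateral $H$ acquires three diagonal points and six \emph{harmonic lines}, and any two points of $H^+$ are joined in~$H^+$.

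\begin{lemma}\label{lem:coordinates}
Let $H$ be a complete quadrangle in a prime plane.
\begin{enumerate}[label={\rm(\alph*)},leftmargin=.35in]
\item Suppose that a line not in $H^+$ contains three points of~$H^+$. Then these are harmonic points on three different diagonal lines, and the sides through them form a triangle.
\item Let $Y,Y'$ be the harmonic points on a diagonal line~$J$. Let $V,V'$ be vertices such that $YV$ and $Y'V'$ are not sides. Then the point $YV\cap Y'V'$ lies on no side through a diagonal point on $J$, and on no line of $H^+$ through $VV'\cap J$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take the vertices $(1,0,0)$, $(0,1,0)$, $(0,0,1)$, $(1,1,1)$. Every permutation of them is induced by a collineation. The diagonal lines are $x+y=z$, $x+z=y$, $y+z=x$, and the harmonic points are
\[
(1,-1,0),\quad(1,0,-1),\quad(0,1,-1),\quad(1,1,2),\quad(1,2,1),\quad(2,1,1).
\]

(a) A diagonal point is joined within $H^+$ to every other point, and so are any two vertices. Hence our line contains no diagonal point and at most one vertex. If it contains a vertex, then by symmetry it is the line $x+y=0$ through $(0,0,1)$ and $(1,-1,0)$. But on the other harmonic points, $x+y$ takes the nonzero values $1,1,2,3,3$. So the three points are harmonic, and they lie on different diagonal lines. Their sides therefore pass through different diagonal points, and either form a triangle or share a vertex. The latter is impossible, since $(1,1,2),(1,2,1),(2,1,1)$ have determinant~$-4$.

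(b) By symmetry, $Y=(1,-1,0)$, $Y'=(1,1,2)$, $V=(0,0,1)$, $V'=(1,0,0)$. Then $YV\cap Y'V'=(-1,1,2)$ and $VV'\cap J=(1,0,1)$. The lines in question are given by the forms $y$, $x-z$, $x$, $y-z$, $x+y-z$, $y+z-x$. Their values at $(-1,1,2)$ are $1,-3,-1,-1,-2,4$.
\end{proof}

\section{First applications}\label{sec:applications}

\section*{Tilings}

Consider a quadrilateral tiling of a closed surface whose vertices are properly colored black and white. Label the black vertices by points and the white vertices by lines. A tile with distinct labels $P,\ell,Q,m$ is \emph{coherent} if $P,Q$ lie on neither line and the line $PQ$ passes through $\ell\cap m$. The master theorem \cite[Theorem~2.6]{FP} says that for an oriented surface and the real or complex plane, the coherence of all tiles but one implies that of the last.

\begin{corollary}\label{cor:tilings}
Suppose that each tile has four distinct vertices, and that no two tiles have the same pair of black vertices or the same pair of white vertices. Choose any set of tiles. Then there is a plane in which every quadrangle generates $\PG(2,\mathbb Q)$, and a labeling by distinct points and lines of this plane, no point on any of the lines, such that exactly the chosen tiles are coherent.
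\end{corollary}

\begin{proof}
Form $\XX$ from the black vertices (as points) and the white vertices (as lines). For each tile $\tau$, add a point $N_\tau$ on its two white lines and a line $c_\tau$ through its two black points. Put $N_\tau$ on $c_\tau$ exactly when $\tau$ is chosen. Our hypotheses make $\XX$ a partial plane. By Theorem~\ref{th:embedding} and duality, it suffices to show that $\XX$ contains no complete quadrangle.

Suppose that it does. The sides cannot all be white, since no point is on three white lines. A side $c_\tau$ has three points, one of which is $N_\tau$, and a second side through $N_\tau$ is white. So both kinds of side occur. Any two sides meet. A side $c_\tau$ meets white lines only at $N_\tau$, so there are at most two white sides. A white side meets the sides $c_\tau$ in distinct points, so there are at most three of these. This gives at most five sides.
\end{proof}

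\section*{Amalgams}

Call a plane \emph{locally prime} if each of its quadrangles generates a prime plane.

\begin{corollary}\label{cor:amalgam}
Let $\Pi_1,\Pi_2$ be locally prime planes glued along a common subplane, which may be degenerate or empty. Then $\Pi_1\cup\Pi_2$ embeds in a locally prime plane.
\end{corollary}

\begin{proof}
The union is a partial plane because the common part is a subplane. Take as blocks all prime subplanes of $\Pi_1$ and~$\Pi_2$. A loose complete quadrangle would meet $\Pi_1$ and $\Pi_2$ in two proper closed subsets, which together contain all of its $18$ flags. The sets in Lemma~\ref{lem:closed} have $9,7,5,2,6$ flags, so both subsets would be of the first kind. But then they would miss a diagonal point. The dual argument is the same, so Theorem~\ref{th:embedding} applies.
\end{proof}

For example, the real plane, $\PG(2,5)$ and $\PG(2,7)$ lie in a single locally prime plane.

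\section{Free completions}\label{sec:free}

We recall Hall's \emph{free completion} $\overline\XX$ of a partial plane $\XX$ \cite{hall}. The elements of $\XX$ are \emph{old} and form generation~$0$. Generation $n+1$ consists of a new line for each pair of points of generation at most $n$ that have no join so far, and dually of a new point for each pair of lines with no meet so far. The two elements that define a new element are its \emph{parents}. In the union $\overline\XX$, all joins and meets exist, and
\begin{equation}\label{eq:parents}
\text{two neighbors are either both old, or one is a parent of the other.}
\end{equation}
Degeneracy of subsets of $\XX$ is understood in~$\overline\XX$.

Let $\XX^+\subset\overline\XX$ consist of generations $0$ and $1$, together with those elements of generation $2$ that have an old parent. For a closed set $T\subset\XX$, let $\overline T$ consist of $T$ and all new elements whose old ancestors all lie in~$T$. Put $T^+=\overline T\cap\XX^+$. Both $\overline T$ and $T^+$ contain the parents of their new elements, and $\overline{T_1}\cap\overline{T_2}=\overline{T_1\cap T_2}$.

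\begin{lemma}\label{lem:free}
Let $T$ be closed in $\XX$.
\begin{enumerate}[label={\rm(\alph*)},leftmargin=.35in]
\item If every new element of a finite set $Y\subset\overline\XX$ has three neighbors in $Y$, then $Y\subset\XX$. In particular, a complete quadrangle with old diagonal points lies in~$\XX$.
\item The set $\overline T$ is the subplane generated by $T$, and $\overline T\cap\XX=T$.
\item If $T$ is degenerate, then $\overline T=T^+$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A new element of $Y$ of highest generation has no neighbors in $Y$ except its parents.

(b) Let $\ell$ join the points $P,Q\in\overline T$. By \eqref{eq:parents}, either $\ell$ is a parent of $P$ or $Q$, or $P,Q$ are the parents of $\ell$, or all three are old. In each case $\ell\in\overline T$. The dual statement is the same, and the rest is clear.

(c) Suppose that a line of $\overline T$ has two new parents. None of their four parents passes through both of them, so these four lines form a quadrilateral. Together with the dual statement, this shows that every new element of $\overline T$ has an old parent.

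It remains to exclude generation~$3$. Up to duality, such an element has the form $(PP'\cap L)P''$, with $P,P',P'',L\in T$. Since the three steps produce new elements, the points $P,P',P''$ form a triangle and $L$ passes through none of them. So $L$ and the sides of the triangle form a quadrilateral.
\end{proof}

\section{Seeds and blocks}\label{sec:seeds}

Fix an admissible $\XX$ and the field~$k$. We will enlarge $\XX$ so that all its quadrangles and quadrilaterals lie in blocks.

No quadrangle of $\overline\XX$ has collinear diagonal points. Indeed, the resulting seven points and seven lines would be old by Lemma~\ref{lem:free}(a). They cannot lie in a block, whose characteristic is not $2$, and they cannot be loose by~(A1). So $H^+$ is defined for every complete quadrangle or complete quadrilateral $H$ in~$\overline\XX$.

\section*{Seeds}

\begin{lemma}\label{lem:envelope}
Let $S$ be generated in $\XX$ by a loose quadrangle or quadrilateral~$Q$. Then $S=H\cap\XX$ for some complete quadrangle or complete quadrilateral $H\subset\overline S$. We call $H$ an \emph{envelope} of~$S$. If $S$ is not a complete quadrangle, then it has an envelope that is a complete quadrilateral, and dually.
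\end{lemma}

\begin{proof}
In the notation of Definition~\ref{def:K}, deleting $G$ and adding the line $EF$ turns a complete quadrangle into a complete quadrilateral, with sides $AB,BC,CD,AD$.

Among all $H$ with $Q\subset H\subset\overline S$, choose one with as many old elements as possible. By duality, let it be a complete quadrangle. We have $H\cap\XX\subset S$, so it suffices to show that $H\cap\XX$ is closed. If it is not, then two diagonal points, say $E,F$, and their join are old. If $G$ is also old, then $H\subset\XX$ by Lemma~\ref{lem:free}(a), contradicting~(A1). Otherwise, replacing $G$ by $EF$ increases the number of old elements.

Finally, if the envelope $H$ is a complete quadrangle and $S\ne H$, then some diagonal point is new, and we make the same replacement.
\end{proof}

Such sets $S$ have at most $13$ elements. The maximal ones will be called \emph{seeds}.

\begin{lemma}\label{lem:hull}
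Let $S$ be a seed with envelope~$H$. Then $S^+\subset H^+$. If $H$ is a complete quadrangle, then:
\begin{itemize}[leftmargin=.3in]
\item a harmonic point in $S^+$ has generation~$2$, and its parents are its side, which is old, and its diagonal line;
\item a diagonal line in $S^+$ is new, and its parents are its two diagonal points;
\item the parents of a new diagonal point in $S^+$ are its two sides.
\end{itemize}
\end{lemma}

\begin{proof}
By duality, let $H$ be a complete quadrangle. The join or meet of two elements of $H$ lies in $H$ or is a diagonal line. The meet of a diagonal line with a side lies in~$H^+$. Hence $S^+\subset H^+$.

Harmonic points and diagonal lines in $S^+$ are new, since $S\subset H$. Parents of elements of $S^+$ lie in $S^+\subset H^+$. A harmonic point has only two neighbors in $H^+$, which gives the first assertion. In particular a harmonic point is not a parent of a diagonal line, which gives the second. The third follows from the second in the same way.
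\end{proof}

\begin{lemma}\label{lem:overlap}
Let $S\neq S'$ be seeds and let $T=S\cap S'$. Then $T$ is degenerate, and hence $S^+\cap S'^+$ is the degenerate subplane~$\overline T$. No old point lies on four lines of~$\overline T$.
\end{lemma}

\begin{proof}
Let $H,H'$ be envelopes. If $H\subset\overline T$, then $S\subset T$, contrary to maximality. So $T$ lies in a proper closed subset of $H$, and likewise of~$H'$.

Suppose that $T$ is not degenerate. By duality, let $H$ be a complete quadrangle. By Lemma~\ref{lem:closed}, $T$ lies in a star of $H$ and contains its three diagonal points. The lines of $T$ are concurrent, so they do not include the three diagonal lines of a complete quadrilateral. Thus $H'$ is also a complete quadrangle whose diagonal points lie in~$T$. By Lemma~\ref{lem:free}(a), $H=S$ and $H'=S'$. Since $T$ has at most four points, this contradicts~(A2). So $T$ is degenerate, and Lemma~\ref{lem:free}(c) applies.

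Now let an old point $P$ lie on four lines of~$\overline T$. If $S$ is a complete quadrilateral, then $P$ is a vertex, and the four lines are two sides, a diagonal line and a harmonic line. By the dual of Lemma~\ref{lem:hull}, the other two diagonal lines are ancestors of the harmonic line. So $\overline T$ contains three diagonal lines and a side, which form a quadrilateral. This is impossible.

We may therefore take $H$ and $H'$ to be complete quadrangles. Then $P$ is a diagonal point of $H$, and $\overline T$ contains the two sides and the two diagonal lines through it. Hence $\overline T$ contains the other two diagonal points. These are old, since otherwise $\overline T$ would contain two pairs of opposite sides. So $S=H$, and its diagonal points are $P$ and the other parents of the two new lines of $\overline T$ through~$P$. The same holds for $S'$, contradicting~(A2).
\end{proof}

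\section*{Attaching blocks}

For each seed $S$, take a copy $\Pi_S$ of $\PG(2,k)$. Embed $H^+$ in it for some envelope $H$, and restrict the embedding to~$S^+$. Since $S^+$ is generated within itself by a quadrangle or quadrilateral, all embeddings of $S^+$ in $\Pi_S$ differ by collineations. So the chosen embedding extends to $H^+$ for \emph{every} envelope~$H$.

Let $\XX'$ be obtained by gluing each $\Pi_S$ to $\XX^+$ along~$S^+$, with no further incidences. Its blocks are those of $\XX$ and the \emph{new blocks}~$\Pi_S$. The elements of $\Pi_S\setminus S^+$ are \emph{private} to $\Pi_S$, and the elements of $\XX^+$ are \emph{public}. The \emph{level} of a public element is its generation, and private elements have level~$3$.

\begin{lemma}\label{lem:partial}
$\XX'$ is a partial plane containing $\XX^+$. Every quadrangle and every quadrilateral of $\XX$ lies in a block of~$\XX'$.
\end{lemma}

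\begin{proof}
Suppose that distinct points $P,Q$ lie on distinct lines $\ell,m$. One of the four elements is private; by duality, let $\ell$ be private to~$\Pi_S$. Then $P,Q\in\Pi_S$ and $m\notin\Pi_S$, so $P,Q\in S^+$. The line $m$ is not public, because $S^+$ is closed in~$\XX^+$. So $m$ is private to another block $\Pi_{S'}$, and $P,Q\in S^+\cap S'^+$. By Lemma~\ref{lem:overlap}, the join of $P,Q$ in $\Pi_S$ is then public, a contradiction. The second assertion holds because each loose quadrangle or quadrilateral lies in a seed.
\end{proof}

A prime plane has incidences that the free completion lacks. The next lemma limits how they can involve public elements.

\begin{lemma}\label{lem:coincidences}
The following statements and their duals hold in every new block~$\Pi_S$.
\begin{enumerate}[label={\rm(\alph*)},leftmargin=.35in]
\item If a private line contains three public points, then $S$ is a complete quadrangle, and the three points are as in Lemma~\ref{lem:coordinates}(a). In particular, they have level~$2$.
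\item A private line through two public points contains no private point that lies on two public lines.
\item Suppose that two private lines, each through two public points, meet at a private point that lies on a line of level at most~$1$. Then $S$ is a complete quadrangle.
\end{enumerate}
\end{lemma}

\begin{proof}
If $S$ is a complete quadrangle, then $S^+=H^+$ for $H=S$. So (a) follows from Lemma~\ref{lem:coordinates}(a), and (b) holds because any two public lines meet in a public point.

Otherwise take an envelope $H$ that is a complete quadrilateral. We view $H^+$ both in $\Pi_S$ and in~$\overline\XX$. The join of two public points of $\Pi_S$ lies in~$H^+$. By \eqref{eq:parents},
\begin{equation}\label{eq:star}
\text{in $\overline\XX$, the neighbors in $S^+$ of an element of $H^+\setminus S^+$ are parents of it.}
\end{equation}
So a private line has at most two public points, which proves~(a).

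(b) Suppose that such a line $\ell$ and point $P$ exist. Then $S\neq H$, since $\ell\in H^+$ is private. If $P\in H^+$, then by \eqref{eq:star} both $P$ and $\ell$ have their parents in $S^+$, contradicting~\eqref{eq:parents}. If $P\notin H^+$, then by the dual of Lemma~\ref{lem:coordinates}(a), the two public lines are harmonic lines through different diagonal points. By the dual of Lemma~\ref{lem:hull}, all three diagonal lines are old. So $S=H$, a contradiction.

(c) Let $P$ be the common point of the three lines, all of which lie in~$H^+$. If $P\notin H^+$, then all three are harmonic lines, so the public one has level~$2$. If $P\in H^+$, then by \eqref{eq:star} the two private lines have their parents in $S^+$. So both are parents of $P$, and so is the third line. Both cases are impossible.
\end{proof}

\section{Loose quadrangles}\label{sec:loose}

We now show that $\XX'$ is again admissible. The construction is self-dual, so it is enough to treat complete quadrangles. Let $K$ be a loose complete quadrangle in $\XX'$, labeled as in Definition~\ref{def:K}. We will use the following facts without further comment.
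\begin{itemize}[leftmargin=.3in]
\item All neighbors of a private element lie in its block.
\item A new block contains the parents of each of its elements of level $1$ or~$2$.
\item The neighbors of an element of level $1$ or $2$ are its two parents and elements of higher level.
\item No block contains a subset of $K$ that generates~$K$.
\end{itemize}
In particular, two vertices, two sides, or two diagonal points of $K$ cannot be private to the same block, since together with their neighbors they generate~$K$.

\begin{lemma}\label{lem:vertices}
The vertices of $K$ are public.
\end{lemma}

\begin{proof}
Let $D$ be private to~$\Pi$. Suppose that a side through $D$, say $AD$, is private. Then $A$, $BD$ and $CD$ are public. So is $E$, since otherwise $\Pi$ would contain $A,BC,BD,CD$, which generate~$K$. This contradicts Lemma~\ref{lem:coincidences}(b).

So the three sides through $D$ are public. By the dual of Lemma~\ref{lem:coincidences}(a), the seed of $\Pi$ is a complete quadrilateral and these sides are harmonic lines of it. If $A$ were private, then $AD$ would in the same way be a harmonic line of a second seed. The parent of $AD$ of level~$1$ would then be the meet of two diagonal lines of both seeds, contradicting the dual of~(A2). Hence $A$ is public, and so is a parent of $AD$. Thus $A\in\Pi$. Similarly $B,C\in\Pi$, which is impossible.
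\end{proof}

\begin{lemma}\label{lem:sides}
The diagonal point on a private side of $K$ is private.
\end{lemma}

\begin{proof}
Call a private side \emph{bad} if its three points are public. These are then harmonic points of the seed of its block. Two bad sides would meet in a harmonic point of two different seeds, whose parent of level $1$ would join two diagonal points of both. So by (A2) there is at most one bad side.

Suppose that $AB$ is bad, with block $\Pi$ and seed~$S$. Each other side contains one of the points $A,B,F$ of level~$2$. So it is either a parent of that point, and lies in $\Pi$, or it is private to another block together with its diagonal point. In particular $CD$ is a parent of~$F$.

The sides $AC,BD$ are not both private, since both would be private to the block of~$G$. They do not both lie in $\Pi$, since with $AB,CD$ they generate~$K$. The same holds for $AD,BC$. Moreover $\Pi$ contains neither both of $AC,AD$ nor both of $BC,BD$, since it would then contain all four vertices. After exchanging $C$ and $D$ if necessary, we conclude that $AC,BC,CD$ are parents of $A,B,F$, and that $AD,BD$ are private.

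The three concurrent lines $AC,BC,CD$ are sides or diagonal lines of~$S$. By Lemma~\ref{lem:coordinates}(a), the sides of $S$ through $A,B,F$ form a triangle, and so do the diagonal lines. No diagonal line passes through a vertex of~$S$. Hence two of our three lines are diagonal lines of $S$, and the third is a side~$L$. By the symmetry between $A$ and $B$, we may assume that $BC$ is a diagonal line. The other parent of $B$ is a side $L'$ of $S$, which meets $L$ in a vertex of~$S$.

The block $\Pi'$ of $BD$ contains $B$, $D$ and the private point~$G$. So it contains $AC$, $BC$ and $L'$, and therefore $C$ and $CD$. Thus $\Pi\cap\Pi'$ contains the three diagonal points of $S$ and the vertex $L\cap L'$. These form a quadrangle, contradicting Lemma~\ref{lem:overlap}.
\end{proof}

\section*{Special points}

Call a side of $K$ \emph{high} if its level is at least $2$, and \emph{low} otherwise. Call a diagonal point \emph{special} if it lies on a high side.

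\begin{lemma}\label{lem:special}
\begin{enumerate}[label={\rm(\alph*)},leftmargin=.35in]
\item If $AD$ is high, then $E$ is private, and its block $\Pi_E$ contains $A$, $D$ and $BC$. The side $BC$ is low, and $A,D$ are not both old.
\item A vertex that is not old lies on at least two high sides. A low side through it is one of its parents.
\item At least two diagonal points are special. If exactly two are, then the two high sides meet in the only vertex that is not old.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $AD$ is private, use Lemma~\ref{lem:sides}. If it has level $2$, then its only public points are its parents. These must be $A$ and $D$, so $E$ is private. In both cases $\Pi_E$ contains $A,D,BC$. If $BC$ were high as well, then $\Pi_E$ would contain all four vertices. The join of two old points has level at most~$1$.

(b) Let $D$ have level $1$ or~$2$. Its neighbors of level at most $1$ are its parents. So some side through $D$, say $AD$, is high. If both $BD$ and $CD$ were low, then $\Pi_E$ would contain $A,BC,BD,CD$, which generate~$K$.

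(c) By Lemma~\ref{lem:partial}, some vertex is not old. Now apply (a) and~(b).
\end{proof}

\begin{proposition}\label{prop:A1}
$\XX'$ satisfies {\rm(A1)}.
\end{proposition}

\begin{proof}
Suppose that a line joins two diagonal points of~$K$. One of them is special. Label so that it is $E$, with $AD$ high, and so that the other is~$F$. Then $\Pi_E$ contains the line $EF$, hence the point $F$, as well as $A,D,BC$. These elements generate~$K$.
\end{proof}

\begin{lemma}\label{lem:shared}
Let a special point $E$ of $K$ be a diagonal point of another loose complete quadrangle~$K'$. Then $E$ is special in $K'$, and the low sides through $E$ coincide. If the high sides through $E$ differ, then both are private and the seed of $\Pi_E$ is a complete quadrangle.
\end{lemma}

\begin{proof}
Let $s$ and $t$ be the high and low sides of $K$ through~$E$. If $s$ is public, then $s,t$ are the only public lines through $E$, by the dual of Lemma~\ref{lem:coincidences}(a). If $s$ is private, then $t$ is the only public line through $E$, by Lemma~\ref{lem:coincidences}(b). In both cases $t$ is the only line of level at most $1$ through~$E$. So one side $s'$ of $K'$ through $E$ is high, and the other is~$t$.

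The same alternative applies to $K'$. Hence if one of $s,s'$ is public, then $s=s'$. If $s\ne s'$, then both are private, and Lemma~\ref{lem:coincidences}(c) applies.
\end{proof}

\begin{proposition}\label{prop:A2}
$\XX'$ satisfies {\rm(A2)}.
\end{proposition}

\begin{proof}
Let $K\ne K'$ be loose and share two diagonal points. By Lemmas \ref{lem:special}(c) and~\ref{lem:shared}, at least one shared point is special, and each shared point is special in both or in neither. We denote the vertices of $K'$ by $A',B',C',D'$.

\smallskip
\emph{Case 1: both shared points are special.} Call them $E,F$. Label so that the high sides through them are $AD,CD$ in $K$ and $A'D',C'D'$ in~$K'$. The low sides $t=BC$ and $u=AB$ are shared, so $B=B'$. This vertex lies on two low sides, so it is old. We have $D\ne D'$, since $D,E,F,t,u$ determine~$K$.

We claim that $u\in\Pi_E$. If $A\ne A'$, this holds because $A,A'\in\Pi_E$. If $A=A'$, then the high side $AE$ contains the three public points $A,D,D'$. So it is private, $A$ has level $2$ by Lemma~\ref{lem:coincidences}(a), and $u$ is a parent of~$A$. This proves the claim. Symmetrically, $t\in\Pi_F$.

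The blocks $\Pi_E$ and $\Pi_F$ are distinct. Their intersection contains $t,u,B,D,D'$, and hence the lines $BD,BD'$. By Lemma~\ref{lem:overlap}, $BD=BD'$. Suppose that $D$ is not old. Then it has a parent $M\ne BD$, which also lies in both blocks. So both contain the quadrangle $B$, $D'$, $M\cap t$, $M\cap u$, which is impossible. Thus $D$ is old, and similarly so is~$D'$.

It follows that $A,A'$ are not old, and that the high sides $ED,ED'$ differ; in particular $A\neq A'$. By Lemma~\ref{lem:shared}, both of these sides are private and the seed $S$ of $\Pi_E$ is a complete quadrangle. So $A,A'$ are harmonic points of~$S$, the line $u$ through them is a diagonal line of $S$, and the old point $B\in u$ is a diagonal point of~$S$. The line $BD$ contains three old points, so it is a side of $S$, with vertices $D,D'$. Now $E=AD\cap A'D'$ lies on the public line $t$ through $B=DD'\cap u$. This contradicts Lemma~\ref{lem:coordinates}(b).

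\smallskip
\emph{Case 2: one shared point $E$ is special and the other, $G$, is not.} By Lemma~\ref{lem:special}(c), we can label so that the high sides of $K$ are $AD\ni E$ and $CD$, the vertices $A,B,C$ are old, and $D$ is not. We label $K'$ in the same way. The low side $t=BC=B'C'$ is shared.

The lines $BD$ and $B'D'$ are parents of $D$ and $D'$, so they lie in~$\Pi_E$. Both pass through $G$, and $G\notin\Pi_E$ by Proposition~\ref{prop:A1}. Hence $BD=B'D'$ and $B=B'\in\Pi_E$. If $D=D'$, then $A=A'$, because the high side $ED$ has at most one old point. This gives $K=K'$.

So $D\ne D'$, and the high sides through $E$ differ. Again both are private, and the seed $S$ of $\Pi_E$ is a complete quadrangle. Then $D,D'$ are the harmonic points on a diagonal line of $S$, and $B$ is a diagonal point of $S$ on that line. The old points $A,A'$ are vertices of $S$, since a diagonal point of $S$ is joined to every harmonic point by a public line.

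The line $t\in\Pi_E$ contains the old point $C$, and $C\notin\Pi_E$ because $A,B,D\in\Pi_E$. So $t$ does not have level~$1$, and is therefore a side of $S$ through~$B$. But $t$ contains $E=AD\cap A'D'$, contradicting Lemma~\ref{lem:coordinates}(b).
\end{proof}

\section*{Passing to the limit}

\begin{proof}[Proof of Theorem~\ref{th:embedding}]
Adding four isolated points if necessary, assume that $\XX$ contains a quadrangle. Put $\XX_0=\XX$ and $\XX_{n+1}=\XX_n'$. By Propositions \ref{prop:A1} and~\ref{prop:A2} and their duals, each $\XX_n$ is admissible. Any two points of $\XX_n$ have a join in $\XX_{n+1}$, and dually, so the union $\XX_\infty$ is a projective plane. Each of its quadrangles lies in some $\XX_n$, and hence in a block of $\XX_{n+1}$, which it generates.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $\XX_0$ have no blocks, seven points $A,B,F,C,D,C',D'$, and five lines
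\[
\ell=ABF,\qquad ACC',\qquad ADD',\qquad FCD,\qquad FC'D'.
\]
It has too few lines to contain a complete quadrangle or complete quadrilateral, so it is admissible. The points $B,C,D,C',D'$ generate $\XX_0$. They also generate $\XX_\infty$, since each new block is generated by its seed.

A set of $n$ elements generated by four of them has at least $2(n-4)$ flags. Since $\XX_0$ has $12$ elements and $15$ flags, it is not a seed. Hence the quadrangles $ABCD$ and $ABC'D'$, which together generate $\XX_0$, lie in different blocks $\Pi,\Pi'$ of~$\XX_1$.

The little Desargues theorem is equivalent to the existence of all elations \cite{hughes-piper}. Suppose that there is an elation with axis $\ell$ and center $A$ taking $C$ to~$C'$. It takes $D$ to $D'$, so it maps $\Pi$ onto~$\Pi'$. Hence all points of $\Pi$ on $\ell$ lie in $\Pi'$, and there are at least six of them. But $\Pi\cap\Pi'$ lies in some $H^+$, in which a line has at most four points. So the little Desargues theorem fails.

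Finally, suppose that $\XX_\infty$ is finite, so that $k=\mathbb F_p$ and $\XX_\infty=\XX_{n+1}\ne\XX_n$ for some~$n$. If the last step added a block, then a private line of that block has just $p+1$ points. So $\XX_\infty$ has order $p$ and equals that block, contradicting $\Pi\ne\Pi'$. Otherwise, an added element of highest level has only two neighbors, which cannot happen in a projective plane.
\end{proof}

\section{The little Pappus theorems}\label{sec:pappus}

Fix a line at infinity in a projective plane, and use affine language. Let $L,x$ be parallel lines, possibly equal, and let $m,n$ be directions other than theirs. Project $L$ onto $x$ in direction $m$, and back in direction~$n$. We call the resulting permutation $r_{mn}(x)$ of $L$ a \emph{return map}. The hypotheses of Theorem~\ref{th:pappus} say that for every line at infinity and every~$L$:
\begin{itemize}[leftmargin=.5in]
\item[(P)] for fixed $x$, the maps $r_{mn}(x)$ commute (the little Pappus theorem);
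\item[(P$^*$)] for fixed $m,n$, the maps $r_{mn}(x)$ commute (its dual, Thomsen's condition).
\end{itemize}
We assume both from now on. A transitive set of commuting permutations is a regular abelian group. So the maps $r_{mn}(x)$ form such a group when $m\ne n$ are fixed, and also when $n$ and $x\ne L$ are fixed. In particular, the direction $n$ in which a given return map returns can be prescribed.

\begin{lemma}\label{lem:squares}
If $g,h$ are return maps of $L$, then $[g,h]$ commutes with $g$ and $h$, and $[g,h]^2=1$. The square of a return map of $L$ extends to a translation along~$L$.
\end{lemma}

\begin{proof}
Fix a direction $o$, and write $g=r_{mo}(x)$ and $h=r_{no}(x')$. Put $g'=r_{mo}(x')$ and $h'=r_{no}(x)$. By (P) and (P$^*$), the groups $\langle g,h\rangle$ and $\langle g',h'\rangle$ commute with each other.

By (P$^*$), the maps $h'^{-1}g=r_{mn}(x)$ and $h^{-1}g'=r_{mn}(x')$ commute. This rearranges to
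\[
g^{-1}hgh^{-1}=g'h'^{-1}g'^{-1}h'.
\]
This element lies in both groups, so it is central in both. Thus both groups have nilpotency class at most two, and $[g,h]=[g',h']$.

The maps $g'g^{-1}$ and $hh'^{-1}$ are conjugate, by projection in direction $o$, to return maps of $x$ through~$x'$. So they commute by~(P). This gives $[g,h][g',h']=1$, and hence $[g,h]^2=1$.

It follows that $g^2$ commutes with every return map of~$L$. Transport $g^2$ to all lines parallel to $L$ by projection in direction~$o$. The resulting permutation of the plane takes every line to a parallel line and preserves each line parallel to~$L$. So it is a translation.
\end{proof}

We use two classical facts \cite{hughes-piper, pickert}. First, if the translation group $T$ has nontrivial elements in two directions, then it is abelian, and all its nontrivial elements have the same order. Second, under (P$^*$), any three directions form the net of an abelian group~$U$. That is, the points can be identified with $U\times U$ so that the three directions are $\xi=\mathrm{const}$, $\eta=\mathrm{const}$ and $\eta-\xi=\mathrm{const}$.

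The shifts of this net by $(0,u)$, $(u,0)$ and $(u,u)$ restrict to return maps on the lines along which they move. By Lemma~\ref{lem:squares}, their squares are translations of the plane. The parallelogram $(0,0),(u,0),(u,u),(0,u)$ has parallel diagonals if and only if $2u=0$.

\begin{lemma}\label{lem:four}
The group $U$ has no element of order~$4$.
\end{lemma}

\begin{proof}
Let $u$ have order~$4$. The shift by $(u,u)$ acts on the line $\eta-\xi=0$ as a return map through $\eta-\xi=u$. By (P), it takes a segment joining these two lines to a parallel segment. The same holds for the shift by $(0,u)$ and the lines $\xi=u$, $\xi=2u$. Hence the segments
\[
(0,0)(u,2u),\qquad (u,u)(2u,3u),\qquad (u,2u)(2u,0)
\]
are parallel. So $(u,2u)$ lies on the line through $(0,0)$ and $(2u,0)$, which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:pappus}]
Let the line at infinity be any line $\ell$ for which some parallelogram has nonparallel diagonals. The join of two diagonal points of the given quadrangle is such a line. Then some net has $2u\ne0$, and so $4u\ne0$ by Lemma~\ref{lem:four}. The shifts by $(2u,0)$ and $(0,2u)$ show that $T$ is abelian and has no involutions. We write it additively.

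Let return maps $g,h$ of a line both take $P$ to~$Q$. By Lemma~\ref{lem:squares}, $(g^{-1}h)^4=g^{-4}h^4$, and this translation fixes~$P$. So $g^2$ and $h^2$ extend to the same translation, which we denote by $\delta(P,Q)$. It is directed along~$PQ$. Put $\delta(P,P)=0$. Working in a net that contains the directions of the lines joining $P,Q,R$, we get
\[
\delta(P,Q)+\delta(Q,R)=\delta(P,R).
\]
A translation $t$ along $L$ commutes with all return maps of $L$, so it restricts to one of them. Hence $\delta(P,tP)=2t$.

Suppose that $\delta(P,Q)=0$ with $P\ne Q$. Choose $t\ne0$ not directed along $PQ$, and put $R=tP$. Then $\delta(Q,R)=\delta(P,R)\ne0$ has two different directions, a contradiction. So $\delta(P,Q)\neq0$ whenever $P\ne Q$. In particular, no parallelogram has parallel diagonals.

Given $P\ne Q$, take a parallelogram $PRQS$, and let its diagonals meet at~$O$. In the net with directions $PR,PS,PQ$ we have $\delta(P,Q)=\delta(P,R)+\delta(P,S)$. Therefore
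\[
\delta(P,Q)-2\delta(P,O)=\delta(O,R)+\delta(O,S).
\]
The two sides are directed along different diagonals, so both vanish. For $t=\delta(P,O)$ this gives $\delta(P,Q)=\delta(P,tP)$, so $Q=tP$. Thus $T$ is transitive.

It remains to see that every other line $\ell'$ can play the role of~$\ell$. If not, take a parallelogram with respect to $\ell'$ that has $\ell$ as a side. It generates a copy of $\PG(2,2)$ containing~$\ell$. The four points of this subplane off $\ell$ form a parallelogram with respect to $\ell$ with parallel diagonals, which we have excluded. So all elations exist, and the plane is Moufang.
\end{proof}

\section*{Open problems}

\begin{problem}
Does Theorem~\ref{th:main} hold for $p=3$? Lemma~\ref{lem:coordinates} fails there. Does it hold for $p=2$? A plane in which every quadrangle generates $\PG(2,2)$ is the case left open by Theorem~\ref{th:pappus}.
\end{problem}

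\begin{problem}
Can the plane in Theorem~\ref{th:main}, for $k=\mathbb Q$, be chosen to admit an order?
\end{problem}

\begin{thebibliography}{99}

\bibitem{banakh}
T.~Banakh, \emph{Linear geometry and algebra}, arXiv:2506.14060.

\bibitem{burnside}
W.~Burnside, On an unsettled question in the theory of discontinuous groups, \emph{Quart. J. Pure Appl. Math.} \textbf{33} (1902), 230--238.

\bibitem{FP}
S.~Fomin and P.~Pylyavskyy, Incidences and tilings, arXiv:2305.07728.

\bibitem{gleason}
A.~M.~Gleason, Finite Fano planes, \emph{Amer. J. Math.} \textbf{78} (1956), 797--807.

\bibitem{hall}
M.~Hall, Projective planes, \emph{Trans. Amer. Math. Soc.} \textbf{54} (1943), 229--277.

\bibitem{hughes-piper}
D.~R.~Hughes and F.~C.~Piper, \emph{Projective planes}, Springer, 1973.

\bibitem{izosimov}
A.~Izosimov, Surface topology and incidence theorems over division rings, arXiv:2603.00288.

\bibitem{KL}
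L.~K\"uhne and M.~Larson, Absolute incidence theorems and tilings, arXiv:2512.14316.

\bibitem{luneburg}
H.~L\"uneburg, \"Uber die beiden kleinen S\"atze von Pappos, \emph{Arch. Math.} \textbf{11} (1960).

\bibitem{moufang31}
R.~Moufang, Zur Struktur der projektiven Geometrie der Ebene, \emph{Math. Ann.} \textbf{105} (1931), 536--601.

\bibitem{moufang33}
R.~Moufang, Alternativk\"orper und der Satz vom vollst\"andigen Vierseit ($D_9$), \emph{Abh. Math. Sem. Univ. Hamburg} \textbf{9} (1933), 207--222.

\bibitem{pickert}
G.~Pickert, \emph{Projektive Ebenen}, 2nd ed., Springer, 1975.

\bibitem{PS}
P.~Pylyavskyy and M.~Skopenkov, Incidences, tilings, and fields, arXiv:2505.02229.

\end{thebibliography}

\end{document}
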